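\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}

\title{Separating the Identity Problem \\ from the Group Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Given finitely many elements of a group, the Identity Problem asks whether the
semigroup they generate contains the identity, and the Group Problem asks whether
this semigroup is a group. The first problem reduces to the second. We prove that
the converse fails: there is a group with three generators and four relators in
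which the Identity Problem is decidable in exponential time and the Group Problem
is undecidable, even for sets of bounded size. The proof rests on a variant of
rational subset membership that we call the Weak Membership Problem (WMP). We show
that WMP is decidable in Grigorchuk's finitely presented amenable group, although
rational subset membership is not. We then determine exactly when a free product
has decidable Identity Problem and when it has decidable Group Problem. As a
consequence, the known implications between the six standard decision problems for
subsemigroups of finitely generated groups are the only ones that hold. \\

{\bf Keywords:} Identity Problem, Group Problem, Rational Subsets, Free Products,
Grigorchuk Group, Undecidability.
\end{abstract}

\section{Introduction}

Much of the algorithmic theory of groups concerns what can be reached by
multiplying given elements. When inverses may not be used, the object generated is
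a semigroup, and membership in it is often undecidable, as Markov showed for integer
matrices in 1947 \cite{Ma47}. This has drawn attention to two more modest questions,
considered by Choffrut and Karhum\"aki \cite{CK05}. The \emph{Identity Problem} asks
whether a finitely generated subsemigroup contains the identity. The \emph{Group
Problem} asks whether it is a group.

These two belong to a standard list of six problems, surveyed by Dong \cite{Do23}.
The others are Subgroup Membership, Semigroup Membership, Semigroup Intersection and
Rational Subset Membership. Writing $X \Rightarrow Y$ when decidability of $X$ in a
finitely generated group implies that of $Y$, the known implications are
\cite[Figure~1]{Do23}
\begin{equation}\label{diagram}
\begin{array}{ccccc}
\text{Rational Subset M.} & \Rightarrow & \text{Semigroup M.} & \Rightarrow & \text{Subgroup M.}\\
\Downarrow & & \Downarrow & & \\
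\text{Semigroup Intersection} & \Rightarrow & \text{Group Problem} & \Rightarrow & \text{Identity Problem.}
\end{array}
\end{equation}
The implication from the Group Problem to the Identity Problem holds because a
semigroup contains the identity exactly when some nonempty subset of its generators
generates a group \cite{BP10}.

As far as we know, it has remained open whether this implication can be reversed.
The two problems have had the same status wherever both were settled. Both are
decidable in $\mathrm{GL}(2,\Z)$ \cite{CK05}, in nilpotent groups \cite{Sh24,BCM24},
in metabelian groups \cite{Do23b} and in virtually solvable matrix groups over the
algebraic numbers \cite{BD24}. Both are undecidable in a direct product of two free
groups of rank two, and hence in $\mathrm{SL}(4,\Z)$ \cite{BP10}. The corresponding
question higher up in (\ref{diagram}) was raised by Lohrey and Steinberg \cite{LS10}
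and answered by Bodart \cite{Bo24}, who found a group in which Semigroup Membership
is decidable and Rational Subset Membership is not.

We show that the Identity Problem and the Group Problem are not equivalent, even for
finitely presented groups. In the first part of the paper we introduce the Weak
Membership Problem (WMP): does a finite automaton over a group spell the identity,
either along an accepting path or along a loop? Allowing loops can make the question
easier, since a loop labelled by an element of finite order settles it at once. We
prove that WMP is decidable in the finitely presented amenable group $P$ of
Grigorchuk \cite{Gr98}, and that Rational Subset Membership in $P$ is undecidable.

In the second part we turn to free products of two nontrivial groups. We prove that
the Identity Problem in such a product is decidable exactly when WMP is decidable in
both factors, and that the Group Problem is decidable exactly when Rational Subset
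Membership is decidable in both factors. The group $P * \Z$ therefore separates the
two problems. The closest earlier results are those of Lohrey and Steinberg
\cite{LS10}, who proved that Semigroup Membership and Rational Subset Membership are
equivalent in groups with more than one end, and of Gray and Nyberg-Brodda
\cite{GN24}, who reduced Rational Subset Membership in a group to Semigroup
Intersection in its free product with a free group. Neither result reaches the Group
Problem or the Identity Problem.

Two corollaries follow. Free products preserve the decidability of neither problem,
and no implication can be added to (\ref{diagram}) beyond those obtained by
composing its arrows.

\section{Weak Membership Problem}\label{sec_wmp}

{\bf Notation:} The groups in our decision problems are finitely generated, and
their elements are given as words in fixed generators. We write $S^+$ for the
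semigroup generated by a nonempty set $S$, and $C_2$ for the group of order two.
Wreath products are restricted.

A \emph{graph over} a group $G$ is a finite directed graph whose edges are labelled
by elements of $G$. A path may repeat edges and may be empty. Its label is the
product of the labels of its edges. A \emph{loop} is a nonempty closed path, and a
path is \emph{null} if its label is $1$. Every cyclic shift of a null loop is null.

An \emph{automaton} $\A$ is a graph over $G$ with an initial vertex $\qin$ and a
final vertex $\qout$. The labels of the paths from $\qin$ to $\qout$ form the
\emph{rational subset} $R(\A)$. Rational Subset Membership asks whether a given
$g$ lies in $R(\A)$. By appending an edge labelled $g^{-1}$ we may always take $g=1$.

\begin{prob} Weak Membership Problem (WMP) - Given an automaton $\A$ over $G$,
decide whether at least one of the following holds: $1 \in R(\A)$, or $\A$ has a
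null loop.
\end{prob}

Clearly WMP reduces to Rational Subset Membership. To see why it may be easier, let
$G$ be a torsion group with decidable word problem. If $\A$ has any loop, then a
power of that loop is null. If it has none, there are only finitely many paths to
check. So WMP is decidable in $G$. To obtain a finitely presented example we use a
cyclic extension of a torsion group.

The Grigorchuk group $\GG$ acts on the right on the binary tree $\{0,1\}^*$. An
automorphism $g$ of this tree is determined by its action on the first level
$\{0,1\}$ and by its \emph{sections} $g_0,g_1$, defined by $(xw)^g = x^g w^{g_x}$.
Sections obey the rule $(gh)_x = g_x h_{x^g}$. We write $g=(g_0,g_1)$ when $g$ fixes
the first level. The group $\GG$ is generated by the involution $a$, which
exchanges $0$ and $1$ and has trivial sections, and by
$$ b=(a,c), \qquad c=(a,d), \qquad d=(1,b). $$
We write $|g|$ for word length in these four generators. The following facts are
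standard; see \cite[Chapter~VIII]{Ha00} for (i)--(iv).

\begin{theorem}\label{facts} \cite{Gr80,Ly85,Gr98}
\begin{itemize}
\item[(i)] $\GG$ is an infinite $2$-group with word problem decidable in polynomial
time. The subgroup $\langle a,d\rangle$ is dihedral of order $8$.
\item[(ii)] Every $g\in\GG$ has sections in $\GG$ of length at most $(|g|+1)/2$.
\item[(iii)] The normal closure $K$ of $(ab)^2$ has index $16$ in $\GG$, and
$(k,k')\in K$ for all $k,k'\in K$.
\item[(iv)] The substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$,
$d\mapsto c$ defines an injective endomorphism $\sigma$ of $\GG$.
\item[(v)] The ascending HNN extension
$$P=\langle \GG,t \mid tgt^{-1}=\sigma(g) \text{ for } g \in \GG\rangle$$
is finitely presented.
\end{itemize}
\end{theorem}

In fact $P$ has a presentation with two generators and four relators, due to
Bartholdi and reproduced in \cite[Section~1]{GS23}.

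Checking on generators, we find that
\begin{equation}\label{sigma}
\sigma(g)=(\theta(g),g),
\end{equation}
where $\theta:\GG\to\langle a,d\rangle$ is the homomorphism with $\theta(a)=d$,
$\theta(b)=1$ and $\theta(c)=\theta(d)=a$. Since $\theta((ab)^2)=1$, we have
$\theta(K)=1$ and $\sigma(k)=(1,k)\in K$ for $k\in K$. Thus $\theta$ is defined on
the finite group $\GG/K$, and $\sigma$ induces an endomorphism of $\GG/K$.

The \emph{height} of an element of $P$, or of a path with that label, is its
exponent sum in $t$. The elements of height zero form the group
$\bigcup_{i\geq 0} t^{-i}\GG t^i$, so they all have finite order.

We first solve WMP in $P$. A loop of height zero has a null power, so the real task
is to treat automata without such loops. A path in such an automaton visits each
height a bounded number of times. This lets us examine it one height at a time,
while Theorem~\ref{facts}(ii) keeps bounded the information that must be carried
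along. Splitting an equation into its two sections, with each unknown confined to a
coset of $K$, is a device used for quadratic equations in $\GG$ by Lysenok, Myasnikov
and Ushakov \cite{LMU16}.

Until the end of Lemma~\ref{complete}, let $\A$ be an automaton over $P$ with labels
in $\{1,a,b,c,d,t,t^{-1}\}$ and with no loop of height zero. Let $\A'$ consist of
two disjoint copies of $\A$ and one further edge, labelled $1$, from $\qout$ in the
first copy to $\qin$ in the second. Then $\A'$ has no loop of height zero either.
Let $n$ be its number of vertices.

\begin{definition}
An \emph{arch} is a path in $\A'$ of height zero all of whose prefixes have
nonnegative height. A \emph{type} is a triple $\lambda=(p,q,\delta)$, where $p,q$
are vertices of $\A'$ and $\delta\in\GG/K$. An arch has type $\lambda$ if it runs
from $p$ to $q$ and its label lies in $\delta$.
\end{definition}

Every arch factors uniquely into \emph{steps} of two kinds. A step is either a
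single edge of height zero, or a path $e\pi e'$ in which $e$ is labelled $t$, $e'$
is labelled $t^{-1}$ and $\pi$ is an arch. We call $\pi$ an \emph{inner arch}. If
$\pi$ has label $g$, then the step has label $\sigma(g)$. By induction the label of
every arch lies in $\GG$, so every arch has a type.

\begin{lemma}\label{rotate}
We have $1\in R(\A)$ if and only if, for some vertex $r$ of $\A$, there is a null
arch from the first copy of $r$ to the second.
\end{lemma}
\begin{proof}
Cut a null path from $\qin$ to $\qout$ as $\pi'\pi''$, where $\pi'$ is a prefix of
least height, and let $r$ be the end of $\pi'$. Follow $\pi''$ in the first copy,
then the connecting edge, then $\pi'$ in the second copy. This is a null arch.
Conversely, cut a null path between the two copies of $r$ at the connecting edge
and exchange the two pieces.
\end{proof}

An \emph{outline} is a sequence of steps in which each inner arch has been replaced
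by a type. Precisely, its entries are edges of height zero and triples $(e,\mu,e')$,
where $e$ is labelled $t$, $e'$ is labelled $t^{-1}$, and $\mu=(p',q',\delta')$ is a
type with $p'$ the end of $e$ and $q'$ the start of $e'$. Such a triple runs from
the start of $e$ to the end of $e'$ and has value $\sigma(\delta')\in\GG/K$. The
value of an edge is the coset of its label. The outline has type $(p,q,\delta)$ if
its entries lead consecutively from $p$ to $q$ and the product of their values is
$\delta$. The arches of type $\lambda$ are exactly the paths obtained from outlines
of type $\lambda$ by replacing each inner type by an arch of that type.

\begin{definition}
A \emph{template} is an expression $T=u_0\lambda_1u_1\cdots\lambda_mu_m$, where
$0\leq m\leq n$, the $\lambda_i$ are types, and the $u_i$ are elements of $\GG$ with
$\sum_i|u_i|\leq 10n+1$. A \emph{solution} of $T$ is a tuple of arches of types
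$\lambda_1,\ldots,\lambda_m$ whose labels $g_1,\ldots,g_m$ satisfy
$u_0g_1u_1\cdots g_mu_m=1$.
\end{definition}

We now describe how to split a template $T$. Choose outlines of types
$\lambda_1,\ldots,\lambda_m$ having at most $n$ entries in total. Let
$\mu_1,\ldots,\mu_l$ be their inner types in order, and write $X_j$ for the unknown
label of an arch of type $\mu_j$. Substituting the outlines into $T$ gives an
expression
\begin{equation}\label{expanded}
w_0\,\sigma(X_1)\,w_1\cdots\sigma(X_l)\,w_l, \qquad
l\leq n,\qquad \sum_j|w_j|\leq 11n+1 .
\end{equation}
We keep this choice only if $w_0\cdots w_l$ fixes the first level. In that case so
does (\ref{expanded}), whatever the $X_j$ are.

By (\ref{sigma}) we have $\sigma(X_j)=(\theta_j,X_j)$, where
$\theta_j\in\langle a,d\rangle$ is determined by $\mu_j$. So the section of
(\ref{expanded}) at $x\in\{0,1\}$ is a product of one section of each $w_j$ and, for
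each $j\geq 1$, one of $X_j$ and $\theta_j$. It contains $X_j$ precisely when
$w_0\cdots w_{j-1}$ sends $x$ to $1$. Replacing each $X_j$ by $\mu_j$ and
multiplying adjacent constants, we get two expressions $T_0$ and $T_1$. We call the
pair $(T_0,T_1)$ a \emph{splitting} of $T$. Note that each unknown $X_j$ goes to
exactly one of $T_0$ and $T_1$.

\begin{lemma}\label{split}
If $(T_0,T_1)$ is a splitting of $T$, then $T_0$ and $T_1$ are templates. Arches of
types $\mu_1,\ldots,\mu_l$, inserted into the chosen outlines, give a solution of
$T$ if and only if they give solutions of both $T_0$ and $T_1$.
\end{lemma}
\begin{proof}
Each $T_x$ has at most $l\leq n$ types. Every element of $\langle a,d\rangle$ has
length at most $4$. By Theorem~\ref{facts}(ii), the constants of $T_x$ therefore
have total length at most
$$\sum_{j=0}^{l}\frac{|w_j|+1}{2}+4l\;\leq\;\frac{(11n+1)+(n+1)}{2}+4n\;=\;10n+1 .$$
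The second claim holds because an automorphism fixing the first level is trivial
exactly when both of its sections are.
\end{proof}

Define the \emph{derivable} templates to be the least set that contains the
template with $m=0$ and $u_0=1$, and contains $T$ whenever $T$ has a splitting into
two derivable templates. Call a tuple of arches \emph{aligned} if its members are
edge-disjoint subpaths of a single path in $\A'$, and all of them start at the same
height along that path. The empty tuple and any single arch are aligned.

\begin{lemma}\label{complete}
Every derivable template has a solution. Every template with an aligned solution is
derivable.
\end{lemma}
\begin{proof}
The first claim follows by induction from Lemma~\ref{split}. Indeed $T_0$ and $T_1$
share no unknowns, so their solutions can be chosen independently.

For the second, let $(\pi_1,\ldots,\pi_m)$ be an aligned solution of $T$. We use
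induction on the greatest height of a prefix of any $\pi_i$, taken to be $-1$ when
$m=0$. If $m=0$, then $u_0=1$ and $T$ is derivable.

Suppose $m\geq 1$. The steps of the $\pi_i$ start at distinct positions of the
ambient path, all at the same height. If two of them started at the same vertex,
the part of the path between those positions would be a loop of height zero. Hence
there are at most $n$ steps in total. The product (\ref{expanded}) is trivial on the
labels of the inner arches, so $w_0\cdots w_l$ fixes the first level. The outlines
of the $\pi_i$ thus define a splitting $(T_0,T_1)$. By Lemma~\ref{split}, the inner
arches provide solutions of $T_0$ and $T_1$. These solutions are aligned, and their
greatest prefix height is smaller. So $T_0$ and $T_1$ are derivable, and then so is
$T$.
\end{proof}

We next show that Rational Subset Membership is undecidable in $P$. We reduce from
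the following form of Post's Correspondence Problem (PCP).

\begin{theorem}\label{pcp} \cite{Ne15}
Given five pairs $(u_j,v_j)$ of words over $\{0,1\}$, it is undecidable whether
there is a nonempty sequence of indices with
$u_{j_1}\cdots u_{j_k}=v_{j_1}\cdots v_{j_k}$.
\end{theorem}

The reduction takes place in a wreath product over $\Z$. Lohrey, Steinberg and
Zetzsche \cite{LSZ15} proved that Rational Subset Membership is undecidable in
$\Z\wr\Z$, and left open the case of infinite torsion lamp groups, which is the one
that arises here. In place of counting with powers of an element, we record a word
by the position of an element in the tree.

Put $\phi_0(k)=(k,1)$ and $\phi_1(k)=(1,k)$. These are injective endomorphisms of
$K$. Define $\phi_w$ for $w\in\{0,1\}^*$ by $\phi_{uv}=\phi_u\circ\phi_v$. Then
$\phi_w(k)$ acts as $k$ on the subtree at $w$ and trivially elsewhere. Let
$K_w=\phi_w(K)$. Fix $z=(k_0,k_0)\in K$ with $k_0\neq 1$. The longest common prefix
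of the vertices moved by $\phi_w(z)$ is $w$, so
\begin{equation}\label{distinct}
\phi_u(z)=\phi_v(z)\quad\Longleftrightarrow\quad u=v .
\end{equation}

\begin{lemma}\label{embed}
The group $K\wr C_2$ embeds in $K$, and $K\wr\Z$ embeds in $P$.
\end{lemma}
\begin{proof}
Being a nontrivial $2$-group, $K$ contains an involution $s$. Let $w$ be a vertex
moved by $s$. The groups $K_w$ and $sK_ws$ act on disjoint subtrees and fix $w$, so
$\langle K_w,s\rangle\cong K\wr C_2$.

Since $\sigma=\phi_1$ on $K$, we have $t^iK_0t^{-i}=K_{1^i0}$ for $i\geq 0$. These
groups act on disjoint subtrees, so they generate their direct sum. Conjugating by
powers of $t$ gives the same conclusion for all $i\in\Z$. The direct sum consists of
elements of height zero, so $\langle K_0,t\rangle\cong K\wr\Z$.
\end{proof}

Let $M=K\times K$, and write $M\wr C_2=(M\times M)\rtimes\langle s\rangle$. We
identify $M$ with the first factor of $M\times M$. Since $sMs$ is the second factor,
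for $y\in M$ and $\varepsilon\in\{0,1\}$ we have
\begin{equation}\label{gate}
ys^\varepsilon\in\langle s\rangle M
\quad\Longleftrightarrow\quad \varepsilon=0\ \text{ or }\ y=1 .
\end{equation}
Our lamp group is
$$L=M\times M\times(M\wr C_2)^6 .$$
We call its factors the \emph{input}, the \emph{output} and the \emph{gates}
$0,\ldots,5$. By Lemma~\ref{embed} and Theorem~\ref{facts}(iii), $L$ embeds in $K$,
so $L\wr\Z$ embeds in $P$. We regard the base group of $L\wr\Z$ as the group of
finitely supported functions $\Z\to L$. We identify $L$ with the functions supported
at $0$, so that $t^iLt^{-i}$ is supported at $i$.

Now take a PCP instance. For $1\leq j\leq 5$ put $M_j=M$ and
$\alpha_j=\phi_{u_j}\times\phi_{v_j}:M\to M$. Let $M_0$ be the diagonal subgroup of
$M$, and let $\alpha_0:M_0\to M$ be the trivial homomorphism. By (\ref{distinct}),
the instance has a solution if and only if
\begin{equation}\label{orbit}
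\alpha_{j_{k-1}}\circ\cdots\circ\alpha_{j_0}(z,z)\in M_0
\quad\text{for some } k\geq 1 \text{ and } j_0,\ldots,j_{k-1}\in\{1,\ldots,5\}.
\end{equation}

We define eight subgroups of the base group. For $0\leq j\leq 5$ and a finitely
supported $y:\Z\to M_j$, let $f_j(y)$ be the function whose value at $i$ has
$$ y(i) \text{ in the input},\qquad \alpha_j(y(i-1)) \text{ in the output},\qquad
y(i) \text{ in gate } j, $$
and $1$ in the other gates. The map $f_j$ is a homomorphism. Let $B_j$ be its image.
Let $E_1$ consist of the functions whose values have equal input and output and have
all gates in $M$. Let $E_2$ consist of those whose values have trivial input and
output and have all gates in $\langle s\rangle$.

Each of these eight groups is normalised by $t$ and generated by the shifts of
finitely many elements. So its product with $\langle t\rangle$ is a finitely
generated subgroup of $L\wr\Z$.

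Finally, let $\gamma\in L$ have $s$ in every gate, let $\gamma_j$ have $s$ in every
gate except gate $j$, and let $\eta$ have $(z,z)$ in the output. All their other
coordinates are trivial. Put
$$ C=t^{-1}\gamma\, t\,\eta\,\{\gamma_1t,\ldots,\gamma_5t\}^+\gamma_0, \qquad
R=B_0\langle t\rangle\cdots B_5\langle t\rangle\cdot C\cdot
E_1\langle t\rangle\cdot E_2\langle t\rangle . $$
The set $R$ is rational. An automaton for it can be computed from the instance, and
only its labels depend on the instance.

\begin{lemma}\label{encode}
The PCP instance has a solution if and only if $1\in R$.
\end{lemma}
\begin{proof}
The elements of $C$ are the products $\kappa t^k$ of the following form. We have
$k\geq 1$, indices $j_0,\ldots,j_{k-1}\in\{1,\ldots,5\}$ and $j_k=0$, and $\kappa$
is the function with
$$\kappa(-1)=\gamma,\qquad \kappa(0)=\eta\gamma_{j_0},\qquad
\kappa(i)=\gamma_{j_i}\ \ (1\leq i\leq k),$$
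and trivial elsewhere. Since $t$ normalises the eight subgroups, we may collect the
powers of $t$ and conjugate by one of them. This shows that $1\in R$ if and only if
\begin{equation}\label{basecond}
f_0(y_0)\cdots f_5(y_5)\,\kappa\in E_2E_1
\end{equation}
for some such $\kappa$ and some $y_0,\ldots,y_5$. Condition (\ref{basecond}) says
that, at every position, the input equals the output and every gate lies in
$\langle s\rangle M$.

Suppose that (\ref{basecond}) holds. At position $i$, gate $j$ equals $y_j(i)s$ if
$i=-1$, or if $0\leq i\leq k$ and $j\neq j_i$. By (\ref{gate}), $y_j(i)=1$ in all
these cases. So for $0\leq i\leq k$ the input at $i$ is $x_i=y_{j_i}(i)$. The output
at $0$ is $(z,z)$, and for $0\leq i<k$ the output at $i+1$ is $\alpha_{j_i}(x_i)$.
Hence
\begin{equation}\label{recur}
x_0=(z,z),\qquad x_{i+1}=\alpha_{j_i}(x_i)\quad(0\leq i<k).
\end{equation}
As $x_k=y_0(k)\in M_0$, we obtain (\ref{orbit}).

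Conversely, given (\ref{orbit}), put $j_k=0$ and define the $x_i$ by (\ref{recur}).
Set $y_{j_i}(i)=x_i$ for $0\leq i\leq k$, and let all other values of the $y_j$ be
trivial. Every gate then lies in $\langle s\rangle M$. The input and the output both
equal $x_i$ at the positions $0\leq i\leq k$. Both are trivial elsewhere, including
at $k+1$, because $\alpha_0$ is trivial. So (\ref{basecond}) holds.
\end{proof}

\begin{theorem}\label{inP}
In the group $P$, the Weak Membership Problem is decidable in exponential time.
Rational Subset Membership is undecidable, even for automata with a bounded number
of edges.
\end{theorem}
\begin{proof}
The second statement follows from Theorem~\ref{pcp} and Lemma~\ref{encode}, since a
fixed embedding of $L\wr\Z$ in $P$ can be computed on words.

For the first, subdivide the edges of the given automaton $\A$ so that its labels
lie in $\{1,a,b,c,d,t,t^{-1}\}$, and discard repeated edges. A loop of height zero
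exists exactly when some strongly connected component contains a simple cycle of
height $\geq 0$ and a simple cycle of height $\leq 0$. We test this. If there is
such a loop, then a power of it is null, and the answer is yes.

Otherwise $\A$ has no null loop, and we must decide whether $1\in R(\A)$. By Lemmas
\ref{rotate} and \ref{complete}, this holds if and only if the template
$1\cdot(r',r'',K)\cdot 1$ is derivable for some vertex $r$, where $r'$ and $r''$ are
the two copies of $r$. There are $2^{O(n\log n)}$ templates, and each has
$2^{O(n\log n)}$ splittings. They can be listed using the word problem in $\GG$. The
set of derivable templates is then computed by iterating its defining rule, in time
$2^{O(n\log n)}$.
\end{proof}

\section{Applications of WMP}\label{sec_app}

We now apply Theorem~\ref{inP} to the two problems of the title. In each of them the
group $G$ is fixed, and the input is a finite nonempty set $S\subseteq G$.

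\begin{prob} Identity Problem - Decide whether $1\in S^+$. \end{prob}

\begin{prob} Group Problem - Decide whether $S^+$ is a subgroup of $G$. \end{prob}

To turn an automaton into a set of generators we combine two known devices. The
first places free `border' letters on both sides of each label, as in
\cite{LS08,BP10,GN24}. Let $\B$ be a graph over a group $H$, and let $F$ be the free
group with one basis element $x_p$ for each vertex $p$. For an edge $e$ from $p$ to
$q$ with label $h$, put
$$\hat e=x_p\,h\,x_q^{-1}\in H*F .$$

\begin{lemma}\label{borders}
An edge $e$ lies on a null loop of $\B$ if and only if it occurs in a sequence of
edges $e_1,\ldots,e_k$ with $\hat e_1\cdots\hat e_k=1$.
\end{lemma}
\begin{proof}
A null loop is itself such a sequence. For the converse we use induction on $k$. Cut
the sequence into maximal paths $\pi_1,\ldots,\pi_r$, where $\pi_j$ runs from $p_j$
to $q_j$ and has label $h_j$. Then $q_j\neq p_{j+1}$, and
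$$x_{p_1}h_1x_{q_1}^{-1}\cdots x_{p_r}h_rx_{q_r}^{-1}=1 .$$
If no $\pi_j$ is a null loop, then no two border letters cancel, even after the
trivial $h_j$ are erased. This contradicts the normal form theorem for free
products. So some $\pi_j$ is a null loop. Either $e$ lies on it, or we delete it and
apply the induction hypothesis.
\end{proof}

It is tempting to join $\qout$ back to $\qin$ and look for a null loop through the
new edge. This fails, because several accepting paths may cancel one another, as
they do when $R(\A)=\{g,g^{-1}\}$. The second device, due to Bell and Potapov
\cite{BP10}, is to arrange several copies of the instance in a cycle, each over its
own alphabet. They need four copies for pairs of words. In a free product two are
enough.

Given an automaton $\A$ over $G$, let $\A_1$ and $\A_2$ be copies of it over two
copies $G_1$ and $G_2$ of $G$. Let $\B$ be the graph over $G_1*G_2$ formed by $\A_1$,
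$\A_2$ and two \emph{bridges} labelled $1$. Each bridge leads from the final vertex
of one copy to the initial vertex of the other.

\begin{lemma}\label{copies}
A given bridge lies on a null loop of $\B$ if and only if $1\in R(\A)$. Hence $\B$
has a null loop if and only if $\A$ is a positive instance of WMP.
\end{lemma}
\begin{proof}
If $1\in R(\A)$, follow a null path from $\qin$ to $\qout$ in each copy and use both
bridges. Conversely, a loop through one bridge crosses the two bridges alternately.
After a cyclic shift its label is a nonempty product of elements taken alternately
from $R(\A_1)\subseteq G_1$ and $R(\A_2)\subseteq G_2$. If this product is trivial,
then one of its factors is trivial, so $1\in R(\A)$. For the last claim, note that a
loop avoiding the bridges lies in a single copy of $\A$.
\end{proof}

We also need room for this construction inside a free product $G*H$. Suppose that
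$G$ is infinite and $H$ is nontrivial. The conjugates of $G$ by the elements of $H$
generate their free product, so $G*H$ contains $G*G$. For the same reason $G*G$
contains a free product of infinitely many copies of $G$, and any two of these
copies generate a group containing a free group $F_2$ of rank two. We may thus fix
an embedding of $G_1*G_2*F_2$ in $G*H$. Free groups of every finite rank embed
effectively in $F_2$, so we can compute the elements $\hat e$, for the edges $e$ of
$\B$, as elements of $G*H$.

\begin{theorem}\label{freeGP}
Let $G$ and $H$ be nontrivial finitely generated groups. The Group Problem is
decidable in $G*H$ if and only if Rational Subset Membership is decidable in both
$G$ and $H$.
\end{theorem}
\begin{proof}
Decidability of Rational Subset Membership is preserved by free products
\cite{KSS07}. Together with (\ref{diagram}), this gives one direction.

For the other, it suffices by symmetry to treat $G$, and we may assume that $G$ is
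infinite. Given $\A$, construct $\B$ and fix a bridge $\beta$. We claim that
$1\in R(\A)$ if and only if, for some set $Y$ of edges of $\B$ containing $\beta$,
the semigroup $\{\hat e: e\in Y\}^+$ is a group. As there are finitely many sets
$Y$, the claim proves the theorem.

If $1\in R(\A)$, let $Y$ be the set of edges of a null loop through $\beta$. The
corresponding product of the $\hat e$ is trivial, and so are its cyclic shifts.
Hence every generator has an inverse in the semigroup. Conversely, if the semigroup
is a group, then $\hat\beta\hat e_2\cdots\hat e_k=1$ for some edges
$e_2,\ldots,e_k$. Lemmas \ref{borders} and \ref{copies} now give $1\in R(\A)$.
\end{proof}

In particular, Rational Subset Membership, Semigroup Membership, Semigroup
Intersection and the Group Problem are all decidable or all undecidable in such a
free product. The Identity Problem obeys a different criterion. The algorithm below
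follows the saturation method of Benois \cite{Be69}, but it may stop as soon as a
null loop appears, and this is why WMP is sufficient.

\begin{theorem}\label{freeIP}
Let $G$ and $H$ be nontrivial finitely generated groups. The Identity Problem is
decidable in $G*H$ if and only if WMP is decidable in both $G$ and $H$.
\end{theorem}
\begin{proof}
Suppose that the Identity Problem is decidable. Again it suffices to treat $G$, and
we may assume it infinite. By Lemmas \ref{borders} and \ref{copies}, $\A$ is a
positive instance of WMP if and only if the elements $\hat e$ generate a semigroup
containing $1$.

Suppose now that WMP is decidable in both factors. We can then test a graph over
either factor for null loops, by adding isolated initial and final vertices. If the
graph has no null loop, we can also test for a null path between any two vertices.

Given $S$, write each of its elements as a nonempty word in the generators of $G$
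and $H$ and their inverses. Let $\F$ be the graph with a base vertex and, for each
of these words, a cycle at the base vertex spelling it. Every loop of $\F$ passes
through the base vertex. So $1\in S^+$ if and only if $\F$ has a null loop.

We maintain a set of extra edges labelled $1$, called \emph{shortcuts}, which is
initially empty. Let $\F_G$ be the graph formed by the shortcuts and the edges of
$\F$ labelled from $G$, and define $\F_H$ likewise. Repeat the following steps.
\begin{enumerate}
\item If $\F_G$ or $\F_H$ has a null loop, answer yes.
\item Otherwise find all pairs $p\neq q$ joined by a null path in $\F_G$ or in
$\F_H$. Add a shortcut from $p$ to $q$ for each such pair that has none.
\item If no shortcut was added, answer no.
\end{enumerate}
The number of rounds is at most quadratic in the number of vertices. By induction,
every shortcut can be replaced by a nonempty null path of $\F$. So the answer yes is
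correct.

Suppose that the answer is no although $\F$ has a null loop. Among the null loops of
$\F$ together with the final shortcuts, take one using the fewest edges of $\F$. By
step~1 it lies in neither $\F_G$ nor $\F_H$. Cut it into paths lying alternately in
these two graphs, each containing an edge of $\F$. By the normal form theorem one of
these paths is null. It is not closed, by step~1, so its ends are joined by a
shortcut. Replacing it by that shortcut gives a null loop with fewer edges of $\F$,
a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The group $\Gamma=P*\Z$ has a presentation with three generators and four relators.
Its Identity Problem is decidable in exponential time. Its Group Problem is
undecidable, even for sets of bounded size.
\end{theorem}
\begin{proof}
Add a free generator to the presentation of $P$ mentioned after
Theorem~\ref{facts}. By Theorem~\ref{inP}, WMP is decidable in exponential time in
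$P$, and hence in its subgroup $\langle t\rangle\cong\Z$. The algorithm of
Theorem~\ref{freeIP} solves polynomially many instances of WMP, each of polynomial
size, so it runs in exponential time.

The Group Problem is undecidable by Theorems \ref{inP} and \ref{freeGP}. If $N$
bounds the number of edges in Theorem~\ref{inP}, then the sets used in the proof of
Theorem~\ref{freeGP} have at most $2N+2$ elements.
\end{proof}

For the corollaries we use one more group, $W=(C_2\wr\Z)\times(C_2\wr\Z)$. Dong
\cite{Do25} proved that Semigroup Membership is decidable in $Y\rtimes\Z^r$ whenever
$Y$ is a finitely presented module over
$\mathbb{F}_p[X_1^{\pm1},\ldots,X_r^{\pm1}]$. The group $W$ has this form, with
$p=r=2$. By (\ref{diagram}), Subgroup Membership, the Group Problem and the Identity
Problem are decidable in $W$ as well.

\begin{corollary}\label{notclosed}
The Identity Problem and the Group Problem are decidable in $W$ and in $\Z$, but
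both are undecidable in $W*\Z$.
\end{corollary}
\begin{proof}
Write $C_2\wr\Z=\langle s,t\rangle$, with $s$ the lamp at $0$. The homomorphism
$\rho$ from $\{0,1\}^*$ to this group given by $\rho(0)=t$ and $\rho(1)=st$ is
injective. Take a PCP instance in which no pair consists of two empty words, and
use the classical encoding
$$S_1=\{(\rho(u_j),\rho(v_j)) : 1\leq j\leq 5\},\qquad S_2=\{(t,t),(st,st)\}.$$
The instance has a solution if and only if $S_1^+\cap S_2^+\neq\emptyset$, that is,
if and only if $1\in S_1^+(S_2^{-1})^+$.

This rational set has an automaton with three vertices in which every loop is
labelled entirely from $S_1$ or entirely from $S_2^{-1}$. The total exponent sum in
$t$ is positive on $S_1$ and negative on $S_2^{-1}$, so no loop is null. Hence WMP
is undecidable in $W$. Now apply Theorem~\ref{freeIP} and (\ref{diagram}).
\end{proof}

\begin{corollary}\label{exact}
Let $X$ and $Y$ be two of the six problems in (\ref{diagram}). Decidability of $X$
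implies decidability of $Y$ for all finitely generated groups if and only if a chain
of arrows leads from $X$ to $Y$.
\end{corollary}
\begin{proof}
Every missing implication, composed with arrows of (\ref{diagram}), would give an
implication refuted by one of the following four examples.
\begin{itemize}
\item In $\Gamma$ the Identity Problem is decidable and the Group Problem is not.
\item In $W$ Semigroup Membership is decidable. Semigroup Intersection is not, by the
proof of Corollary~\ref{notclosed}.
\item In $W*\Z$ Subgroup Membership is decidable, since free products preserve its
decidability \cite{Mi68}. The Identity Problem is not.
\item There are uncountably many finitely generated torsion groups \cite{Gr84}, so
one of them has undecidable word problem, and hence undecidable Subgroup Membership.
Semigroup Intersection is trivial in it, because every subsemigroup contains $1$.
\qedhere
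\end{itemize}
\end{proof}

\section{Conclusion}

We have shown that deciding whether a finitely generated semigroup contains the
identity can be strictly easier than deciding whether it is a group, and that this
already happens inside a finitely presented group. In a free product the difference
is exactly the difference between WMP and Rational Subset Membership in the factors.

Our example depends on torsion, which turns every loop of height zero into a
positive answer, and it is built from a group that is not linear. We do not know
whether the two problems can be separated in a torsion-free group, in a hyperbolic
group or in a group of integer matrices. We also do not know whether the last
example in the proof of Corollary~\ref{exact} can be replaced by a finitely
presented group.

\begin{thebibliography}{99}

\bibitem{BP10} P.~C. Bell, I. Potapov, On the undecidability of the identity
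correspondence problem and its applications for word and matrix semigroups,
\emph{Internat. J. Found. Comput. Sci.} 21 (2010), 963--978.

\bibitem{Be69} M. Benois, Parties rationnelles du groupe libre, \emph{C. R. Acad.
Sci. Paris S\'er. A} 269 (1969), 1188--1190.

\bibitem{Bo24} C. Bodart, Membership problems in nilpotent groups, arXiv:2401.15504.

\bibitem{BCM24} C. Bodart, L. Ciobanu, G. Metcalfe, Ordering groups and the Identity
Problem, arXiv:2411.15639.

\bibitem{BD24} C. Bodart, R. Dong, The Identity Problem in virtually solvable matrix
groups over algebraic numbers, arXiv:2404.02264.

\bibitem{CK05} C. Choffrut, J. Karhum\"aki, Some decision problems on integer
matrices, \emph{RAIRO Theor. Inform. Appl.} 39 (2005), 125--131.

\bibitem{Do23} R. Dong, Recent advances in algorithmic problems for semigroups,
arXiv:2309.10943.

\bibitem{Do23b} R. Dong, Semigroup algorithmic problems in metabelian groups,
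arXiv:2304.12893.

\bibitem{Do25} R. Dong, Submonoid Membership in $n$-dimensional lamplighter groups
and $S$-unit equations, \emph{Proc. ICALP 2025}.

\bibitem{GN24} R.~D. Gray, C.-F. Nyberg-Brodda, Membership problems in braid groups
and Artin groups, arXiv:2409.11335.

\bibitem{Gr80} R.~I. Grigorchuk, On Burnside's problem on periodic groups,
\emph{Funct. Anal. Appl.} 14 (1980), 41--43.

\bibitem{Gr84} R.~I. Grigorchuk, Degrees of growth of finitely generated groups and
the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984),
939--985.

\bibitem{Gr98} R.~I. Grigorchuk, An example of a finitely presented amenable group
not belonging to the class $EG$, \emph{Sb. Math.} 189 (1998), 75--95.

\bibitem{GS23} R. Grigorchuk, D. Savchuk, Liftable self-similar groups and scale
groups, arXiv:2312.05427.

\bibitem{Ha00} P. de la Harpe, \emph{Topics in Geometric Group Theory}, University
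of Chicago Press, 2000.

\bibitem{KSS07} M. Kambites, P.~V. Silva, B. Steinberg, On the rational subset
problem for groups, \emph{J. Algebra} 309 (2007), 622--639.

\bibitem{LS08} M. Lohrey, B. Steinberg, The submonoid and rational subset membership
problems for graph groups, \emph{J. Algebra} 320 (2008), 728--755.

\bibitem{LS10} M. Lohrey, B. Steinberg, Submonoids and rational subsets of groups
with infinitely many ends, \emph{J. Algebra} 324 (2010), 970--983.

\bibitem{LSZ15} M. Lohrey, B. Steinberg, G. Zetzsche, Rational subsets and
submonoids of wreath products, \emph{Inform. and Comput.} 243 (2015), 191--204.

\bibitem{Ly85} I.~G. Lysenok, A system of defining relations for a Grigorchuk group,
\emph{Mat. Zametki} 38 (1985), 503--516.

\bibitem{LMU16} I. Lysenok, A. Myasnikov, A. Ushakov, Quadratic equations in the
Grigorchuk group, \emph{Groups Geom. Dyn.} 10 (2016), 201--239.

\bibitem{Ma47} A.~A. Markov, On certain insoluble problems concerning matrices,
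\emph{Dokl. Akad. Nauk SSSR} 57 (1947), 539--542.

\bibitem{Mi68} K.~A. Mihailova, The occurrence problem for free products of groups,
\emph{Mat. Sb.} 75 (1968), 199--210.

\bibitem{Ne15} T. Neary, Undecidability in binary tag systems and the Post
correspondence problem for five pairs of words, \emph{Proc. STACS 2015}, 649--661.

\bibitem{Sh24} D. Shafrir, A saturation theorem for submonoids of nilpotent groups
and the Identity Problem, arXiv:2402.07337.

\end{thebibliography}

\end{document}
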